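# Assigning Objects Without Envy or Manipulation: A Harmonic Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner assigns indivisible objects by lottery to $n$ agents who have outside options. She requires strategy-proofness and envy-freeness, both in the sense of stochastic dominance. Either requirement alone lets her place a constant fraction of the agents who could be placed. For the two together, we know of no earlier guarantee better than order $1/n$. We construct a mechanism that satisfies both exactly and attains at least a $1/H_n$ fraction of the maximum matching, where $H_n\le 1+\ln n$ is the harmonic number. A sampled version approximates Nash welfare and ex-ante Pareto efficiency within $O(\log^3 n)$, where a loss of $\Omega(\log n)$ is unavoidable. The joint cost of the two requirements is therefore at most polylogarithmic.

## 1 Introduction

Consider a housing authority that has apartments to fill and cannot use prices. Each applicant ranks the apartments he would accept and prefers his current home to the rest. The authority wants truthful ranking to be a dominant strategy. It wants no applicant to prefer another applicant's odds to his own. It also wants to house many people.

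The two standard mechanisms each miss one of these goals. Random priority lets agents choose in a random order. It is strategy-proof and places at least a $1-1/e$ fraction of the maximum feasible number of agents (Krysta et al., 2014), but it creates envy. The probabilistic serial mechanism is envy-free and has the same guarantee (Bogomolnaia and Moulin, 2015), but it can be manipulated.

How much efficiency survives when both requirements are imposed? The known results suggest that very little does. Equal division satisfies both but ignores preferences, and Shende and Purohit (2020) asked whether one can do better. They found improvements. However, Basteck and Ehlers (2023) showed that a mechanism which always assigns everyone cannot guarantee agents their first choices with probability above $2/n$, even when all first choices differ. Their mechanism attaining this bound never gives an agent a particular object with probability above $2/n$. If each agent accepts a single, different object, it places at most two of the $n$ agents in expectation.

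Our main result shows that a planner who may leave objects unassigned can do exponentially better. We give a strategy-proof and envy-free mechanism whose expected size is at least $\nu/H_n$, where $\nu$ is the size of a maximum matching. Its size is also at least $\nu/(H_\nu+2)$, however many agents apply. We place no restriction on preferences and make no large-market assumption.

We call the mechanism the *inspection lottery*. Each agent chooses from a random menu generated by the other agents. These agents walk down their lists in a random order. The first visit to an object decides whether it stays on the menu, and a later first visit makes this more likely. A visitor stops when he reaches an object that stays.

The proof rests on one observation. If the others remove all of an agent's best objects from the menu, then he would have removed them himself, wherever he was inserted in the order. Applied in three ways, this gives envy-freeness, the supply constraints, and the size guarantee.

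Our bounds rule out a polynomial loss, but we do not show that they are tight. In particular, we leave open whether a constant fraction of $\nu$ can be guaranteed.

Section 2 sets out the model and the mechanism. Section 3 gives the size guarantee and an efficient implementation. Section 4 treats cardinal welfare, and Section 5 concludes. Proofs are in the appendix.

### 1.1 Related Literature

Bogomolnaia and Moulin (2001) formulated our two requirements and showed that incentives, fairness and efficiency conflict in random assignment. Nesterov (2017) proved that the two requirements exclude ex-post efficiency. The closest papers are Shende and Purohit (2020) and Basteck and Ehlers (2023). Both strengthen this impossibility, and both construct mechanisms that improve on equal division. Basteck and Ehlers also show that, with outside options, the requirements force some agent and some object acceptable to him to be left unassigned together. Our results limit how much must be lost in this way. Basteck and Ehlers (2026) measure waste under weaker fairness requirements.

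Size guarantees under one requirement at a time are due to Krysta et al. (2014) and Bogomolnaia and Moulin (2015). The latter show that $1-1/e$ is asymptotically optimal among envy-free mechanisms. For cardinal welfare, Immorlica et al. (2017) introduced approximate Pareto efficiency and proved a logarithmic lower bound for probabilistic serial. Garg, Tao and Végh (2025) proved the matching upper bound, and we follow their method of summing utility ratios. Filos-Ratsikas, Frederiksen and Zhang (2014) showed that random priority loses a factor $\Theta(\sqrt n)$ in utilitarian welfare.

Some of our tools have precedents elsewhere. Cole, Gkatzelis and Goel (2013) discard resources to obtain truthfulness with divisible goods. Opening objects at random as agents arrive resembles Meyerson's (2001) facility location algorithm. Our implementation combines the acceptance rule of Alaei (2014) with a Bernoulli factory, a device that Dughmi et al. (2017) used to keep incentive constraints exact.

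## 2 Model

### 2.1 Framework

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $O$ of objects, each in unit supply. Agent $i$ has a *list* $L_i$, which strictly ranks the objects he prefers to his outside option. A *top set* of $L_i$ is the set of its first $r$ entries, for some $r\ge0$. For $o\in L_i$, let $U_i(o)$ be the top set that ends at $o$.

A *random assignment* is a nonnegative matrix $x=(x_{io})$ satisfying

$$
\sum_{o}x_{io}\le1\ \ \text{for all } i,\qquad \sum_i x_{io}\le 1\ \ \text{for all } o,\qquad x_{io}=0\ \ \text{if } o\notin L_i .
$$

By the Birkhoff–von Neumann theorem, these are exactly the marginals of lotteries over matchings of agents to acceptable objects. Write $x_i(U)=\sum_{o\in U}x_{io}$. The *size* of $x$ is $|x|=\sum_{i,o}x_{io}$. Let $\nu$ be the largest size of such a matching, and let $H_r=\sum_{k=1}^r 1/k$.

### 2.2 Mechanisms

A *mechanism* maps each profile $L$ of lists to a random assignment $x(L)$. It is *strategy-proof* and *envy-free* if, for every profile $L$, agent $i$ and top set $U$ of $L_i$,

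$$
x_i(L)(U)\ \ge\ x_i(L_i',L_{-i})(U)\quad\text{for every list }L_i', \tag{SP}
$$

$$
x_i(L)(U)\ \ge\ x_j(L)(U)\quad\text{for every agent }j. \tag{EF}
$$

A truthful agent never receives an unacceptable object. These conditions therefore say that his lottery stochastically dominates both the result of any misreport and every other agent's lottery. Both conditions are preserved by averaging mechanisms with fixed weights.

### 2.3 The Inspection Lottery

Give each object $o$ a positive integer *threshold* $t_o$. The *run* of a sequence of agents under thresholds $t$ proceeds in steps. At step $k$, the $k$-th agent inspects the objects on his list from best to worst.

- An object inspected for the first time becomes *open* if $t_o\le k$ and *closed* otherwise. Its status never changes afterwards.
- The agent moves past closed objects. He stops at the first open object, whether he or an earlier agent opened it, or at the end of his list.

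After the run, an object is *available* if it is not closed. This includes objects that nobody inspected. We say that the run *closes* a set if it closes every object in that set. A run does not itself assign any object.

**Definition 1.** In the *inspection lottery*, $x_{io}$ is the probability that $o$ is the best available object on $L_i$ after the following run. The agents in $N\setminus\{i\}$ are ordered uniformly at random, and the thresholds are drawn independently and uniformly from $\{1,\dots,n\}$.

### 2.4 Discussion of Model

The planner must be able to leave agents and objects unassigned. By the results of Basteck and Ehlers (2023) cited above, she cannot do without this ability.

Strict preferences and unit supplies are only for convenience. Indifferences can be broken in a fixed order, since every upper contour set of acceptable objects is then a top set. An object with several seats can be treated as several tied copies.

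### 2.5 An Example

Let $L_1=(a,b)$, $L_2=(a)$ and $L_3=(b)$.

| | $x_{1a}$ | $x_{1b}$ | $x_{2a}$ | $x_{3b}$ | Size |
|---|---|---|---|---|---|
| Random priority | $1/2$ | $1/6$ | $1/2$ | $5/6$ | $2$ |
| Equal division | $1/3$ | $1/3$ | $1/3$ | $1/3$ | $4/3$ |
| Inspection lottery | $1/2$ | $5/18$ | $1/2$ | $2/3$ | $35/18$ |

Random priority places agent 1 with probability $2/3$. If he values $a$ and $b$ almost equally, he envies agent 3. Equal division removes the envy but gives up a third of the size.

In the inspection lottery, agent 1 receives $b$ when $a$ is closed and $b$ is open. This has probability $\frac23\cdot\frac23$ under the order $(2,3)$ and $\frac13\cdot\frac13$ under the order $(3,2)$. He is placed with probability $7/9$ and envies no one.

## 3 Results

The difficulty is that the two requirements together impose exact equalities. Suppose $U$ is a top set of both $i$ and $j$. Then (EF) forces $x_i(U)=x_j(U)$. By (SP), $x_j(U)$ stays fixed when $j$ reorders $U$ or changes his list below $U$. Hence $x_i(U)$ must stay fixed too, even though such a change may displace many other agents.

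### 3.1 The Size Guarantee

**Theorem 1.** *The inspection lottery is a strategy-proof and envy-free mechanism. At every profile,*

$$
|x|\ \ge\ \frac{\nu}{\min\{H_n,\ H_\nu+2\}}.
$$

Part of the claim is that $x$ respects supplies. This is not evident from Definition 1, which treats each agent separately. The following lemma drives the proof.

**Lemma 1 (Insertion).** *Fix the thresholds and a top set $U$ of $L_i$. Suppose the run of a sequence $\sigma$ closes $U$. Let $\sigma'$ agree with $\sigma$ in its first $k-1$ positions and have $i$ in position $k$. Then, in the run of $\sigma'$, agent $i$ moves past all of $U$, and $U$ is closed by the end of step $k$.*

The lemma says that nobody closes $i$'s top sets more often than $i$ himself does. Agent $i$ takes part in the runs that generate the other agents' menus, but not in the run that generates his own. So he likes his own menu best.

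The lemma also bounds the probability that $i$ chooses $o$ by the probability that he is the first to inspect $o$ in a run of all $n$ agents. Only one agent can be first, which gives the supply constraint.

Finally, the agent at step $k$ closes $(n-k)/k$ objects in expectation for each object he opens. The average of this ratio over $k$ is $H_n-1$. We charge unassigned agents to closed objects, and opened objects to assigned agents.

### 3.2 Implementation

The planner can compute $x$ by enumeration and decompose it into matchings, but enumeration takes exponential time. Estimating $x$ by simulation would make (SP) and (EF) approximate. At the cost of a factor of two, she can avoid both problems.

**Proposition 1.** *A randomized algorithm with polynomial expected running time outputs a matching whose marginals are exactly $x/2$. This mechanism is strategy-proof and envy-free.*

## 4 Cardinal Welfare

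Size does not measure whether agents receive objects they like. Suppose now that all lists are nonempty. Agent $i$ has utilities $v_{io}\ge0$ that are non-increasing along $L_i$ and positive for his first choice. His outside option is worth zero. Write $v_i(x)=\sum_o v_{io}x_{io}$. The mechanism still sees only the lists.

To keep highly ranked objects on the menu, the planner can thin the market. For $1\le m\le n$, let $x^m$ be the mechanism that draws $m$ agents uniformly at random and applies the inspection lottery to them alone. The thresholds then lie in $\{1,\dots,m\}$. Let

$$
d_i^m(U)=1-\frac nm\,x_i^m(U)
$$

be the probability that $i$ receives nothing from $U$, given that he is drawn.

**Proposition 2.** *Each $x^m$ is strategy-proof and envy-free. For every random assignment $y$,*

$$
\sum_{i}\sum_{o\in L_i} y_{io}\,d_i^m(U_i(o))\ \le\ m(H_m-1).
$$

A small sample thus serves few agents but serves them well. Averaging over sample sizes balances these effects. Let $\ell=\lceil\log_2 n\rceil$ and $m_h=\min\{2^h,n\}$, and let $\bar x$ be the average of $x^{m_0},\dots,x^{m_\ell}$.

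**Theorem 2.** *The mechanism $\bar x$ is strategy-proof and envy-free. For all utilities and every random assignment $y$,*

$$
\frac1n\sum_i\frac{v_i(y)}{v_i(\bar x)}\ \le\ \gamma_n:=8(\ell+1)^2H_n=O(\log^3 n).
$$

*Consequently, no random assignment improves every agent by a factor greater than $\gamma_n$, and the Nash welfare $\prod_i v_i(\bar x)^{1/n}$ is at least $1/\gamma_n$ times the maximum.*

A logarithmic loss is necessary. Immorlica et al. (2017) proved this for probabilistic serial, and we record the short argument that covers every envy-free mechanism.

**Proposition 3.** *For every $n\ge4$, there are lists and utilities at which the outcome of any envy-free mechanism can be improved for all agents by a factor of at least $\lfloor\frac12\log_2 n\rfloor/4$.*

Proposition 2 also gives a utilitarian guarantee within $O(\sqrt{\log n})$ of that of random priority.

**Corollary 1.** *Suppose each agent values his first choice at $1$, and let $m=\lceil\sqrt{n/H_n}\,\rceil$. The strategy-proof and envy-free mechanism $(x^1+x^m)/2$ attains at least a $1/(4\sqrt{nH_n})$ fraction of the maximum total utility.*

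## 5 Conclusion

Exact strategy-proofness and exact envy-freeness together cost at most a harmonic factor in size and a polylogarithmic factor in ex-ante efficiency. The linear losses in earlier work disappear once the planner may leave objects unassigned.

Two gaps remain. The best asymptotic size guarantee lies between $1/H_n$ and $1-1/e$. The best factor for Pareto efficiency lies between $\Omega(\log n)$ and $O(\log^3n)$. In both cases the negative bound uses envy-freeness alone, so it is still possible that adding strategy-proofness costs only a constant factor.

## A Proofs

### A.1 Two Lemmas

**Proof of Lemma 1.** The two runs coincide before step $k$. Take $o\in U$. If $o$ is inspected before step $k$, it has the same status in both runs, so it is closed. Otherwise, the run of $\sigma$ closes $o$ at some step $k'\ge k$, which means that $t_o>k'\ge k$. Agent $i$ therefore closes $o$ if he reaches it at step $k$. So he stops at no object of $U$. Since $U$ is a top set of his list, he inspects all of it. ∎

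**Lemma 2.** *Fix a sequence of at most $m$ agents, one of its steps $k$, and a set $W\subseteq O$. If the thresholds are independent and uniform on $\{1,\dots,m\}$, then*

$$
\mathbb E[\text{number of objects of }W\text{ that become closed at step }k]=\frac{m-k}{k}\,\Pr[\text{an object of }W\text{ becomes open at step }k].
$$

**Proof.** Let $p_o$ be the probability that $o$ is first inspected at step $k$. A run does not use $t_o$ before it first inspects $o$, so this event is independent of $t_o$. At step $k$, object $o$ therefore becomes open with probability $p_ok/m$ and closed with probability $p_o(m-k)/m$. Now sum over $o\in W$, noting that at most one object becomes open in any step. ∎

### A.2 Proof of Theorem 1

Let $\pi$ be a uniformly random order of $N$, and let $t$ be independent uniform thresholds in $\{1,\dots,n\}$. Call the run of $\pi$ under $t$ the *full run*. Let $K_j$ be the position of $j$ in $\pi$, and let $\pi_{-j}$ be the order with $j$ deleted. Then $K_j$ is uniform on $\{1,\dots,n\}$ and independent of $(\pi_{-j},t)$. By Definition 1, every top set $U$ of $L_j$ satisfies

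$$
x_j(U)=1-\Pr[\text{the run of }\pi_{-j}\text{ closes }U]. \tag{1}
$$

**Feasibility.** Each row of $x$ sums to at most one and is supported on the agent's list. For the supply constraint, fix $o$. Let $t^j$ be the vector $t$ with $t_o$ replaced by $K_j$. Define

$$
E_{jo}=\{o\text{ is the best available object on }L_j\text{ after the run of }\pi_{-j}\text{ under }t^j\}.
$$

Since $(\pi_{-j},t^j)$ has the same distribution as $(\pi_{-j},t)$, we have $\Pr[E_{jo}]=x_{jo}$.

Suppose $E_{jo}$ occurs. Object $o$ is not inspected in the first $K_j-1$ steps of that run, because its threshold is $K_j$ and it would have been closed. That run also closes every object that $j$ ranks above $o$. By Lemma 1, in the run of $\pi$ under $t^j$, agent $j$ moves past those objects and is the first to inspect $o$.

The identity of the first inspector of $o$ does not depend on the threshold of $o$. So $j$ is also the first inspector of $o$ in the full run. The events $E_{1o},\dots,E_{no}$ are therefore disjoint, and $\sum_jx_{jo}\le1$.

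**Strategy-proofness.** Agent $i$'s report does not affect the run of $\pi_{-i}$. Under any report, he can choose from a set $U$ only if that run does not close $U$. By (1), truthful reporting attains this upper bound for every top set of $L_i$.

**Envy-freeness.** Fix $j\ne i$ and a top set $U$ of $L_i$. Let $\sigma$ be a uniformly random order of $N\setminus\{i\}$, and obtain $\sigma'$ by replacing $j$ with $i$. Then $\sigma'$ is a uniformly random order of $N\setminus\{j\}$. Use the same thresholds for both. By Lemma 1, the run of $\sigma'$ closes $U$ whenever the run of $\sigma$ does. Hence

$$
x_j(U)\le1-\Pr[\sigma'\text{ closes }U]\le1-\Pr[\sigma\text{ closes }U]=x_i(U).
$$

**Size.** Assume $\nu\ge1$, and put $s_j=x_j(L_j)$, so that $|x|=\sum_js_j$. Fix a maximum matching and let $W$ be its set of $\nu$ objects. Let $c_j$ be the expected number of objects of $W$ that $j$ closes in the full run.

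Suppose the matching pairs $i$ with $o$. If the run of $\pi_{-i}$ closes $L_i$, then by Lemma 1 the full run closes $o$. Thus $1-s_i\le\Pr[\text{the full run closes }o]$. Summing over the matching gives

$$
\nu\le|x|+\sum_jc_j. \tag{2}
$$

Let $p_{jk}$ be the probability that $j$ opens an object of $W$ in the full run, given $K_j=k$. By Lemma 2,

$$
c_j=\sum_{k=1}^n\Big(\frac1k-\frac1n\Big)p_{jk}. \tag{3}
$$

If the run of $\pi_{-j}$ closes $L_j$, then by Lemma 1 agent $j$ opens nothing. That event is independent of $K_j$, so $p_{jk}\le s_j$. Equation (3) gives $c_j\le(H_n-1)s_j$, and (2) then gives $\nu\le H_n|x|$.

For the second bound, fix $j$ and consider the run of $\pi_{-j}$. Let $\tau_o$ be the step at which it first inspects $o$, with $\tau_o=n$ if it never does. Then $o$ is available exactly when $t_o\le\tau_o$. If $j$ is inserted at position $k$ and opens $o$, then $t_o\le k\le\tau_o$. So (3) gives $c_j\le\mathbb E[Z]$, where

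$$
Z=\sum_{k=1}^n\frac1k\,\mathbf 1\{t_o\le k\le\tau_o\text{ for some }o\in W\cap L_j\}.
$$

Condition on $\pi_{-j}$ and reveal the thresholds one at a time, in order of first inspection. Reveal those of uninspected objects last, in a fixed order. At each point, the next object and its value of $\tau$ are determined by the thresholds already revealed.

Let $o^*$ be the first object of $W\cap L_j$ found to be available. It exists with probability at most $s_j$, and $Z=0$ if it does not exist. Condition on the history before $o^*$ and on its being available. Then:

- The objects of $W\cap L_j$ revealed earlier are closed and contribute nothing to $Z$.
- The threshold $t_{o^*}$ is uniform on $\{1,\dots,\tau_{o^*}\}$.
- At most $\nu-1$ other objects of $W\cap L_j$ remain. Their thresholds are still independent and uniform on $\{1,\dots,n\}$.

The conditional expectation of $Z$ is therefore at most

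$$
\sum_{k=1}^{\tau_{o^*}}\frac1k\cdot\frac{k}{\tau_{o^*}}+\sum_{k=1}^n\frac{1-(1-k/n)^{\nu-1}}{k}
=1+\sum_{r=0}^{\nu-2}\frac1n\sum_{k=1}^n\Big(1-\frac kn\Big)^r\le1+H_{\nu-1}.
$$

The last step bounds each right Riemann sum by $\int_0^1(1-z)^r\,dz=1/(r+1)$. Hence $c_j\le(1+H_\nu)s_j$, and (2) gives $\nu\le(H_\nu+2)|x|$. ∎

### A.3 Proof of Proposition 1

Put $X_{io}=\sum_{j<i}x_{jo}$. The events $E_{jo}$ of Section A.2 are disjoint. We can thus toss a coin with success probability exactly $X_{io}$ in polynomial time: draw a fresh pair $(\pi,t)$ and check whether $E_{jo}$ occurs for some $j<i$.

Process the agents in the order $1,\dots,n$, using fresh randomness throughout. For agent $i$, perform the run in Definition 1 and let him request his best available object $o$, if there is one. If $o$ is already assigned, reject the request. Otherwise proceed as follows.

1. Toss a fair coin. On heads, assign $o$ to $i$ and stop.
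2. On tails, toss the $X_{io}$-coin. On success, return to step 1. On failure, reject the request.

The expected number of rounds is at most two. The acceptance probability $a$ satisfies $a=\frac12+\frac12X_{io}a$, so $a=1/(2-X_{io})$.

Suppose inductively that each $j<i$ receives $o$ with probability $x_{jo}/2$. Then $o$ is unassigned at $i$'s turn with probability $1-X_{io}/2$, independently of $i$'s request and coins. Agent $i$ therefore receives $o$ with probability

$$
x_{io}\Big(1-\frac{X_{io}}2\Big)\frac1{2-X_{io}}=\frac{x_{io}}2 .
$$

Halving every probability preserves (SP) and (EF). ∎

### A.4 Proof of Proposition 2

The sample does not depend on the reports, so feasibility and (SP) follow from Theorem 1.

For (EF), fix $i\neq j$ and a top set $U$ of $L_i$. Theorem 1 covers the samples that contain both agents, and samples that contain neither contribute nothing. Pair the remaining samples as $T\cup\{i\}$ and $T\cup\{j\}$. In both, the agent in question faces a menu generated by $T$. Agent $i$ chooses from $U$ whenever the menu meets $U$, so he does so at least as often as $j$.

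For the inequality, let $\pi$ be a uniformly random order of $N$, and draw the thresholds uniformly from $\{1,\dots,m\}$. Let $C$ be the set closed by the run of the first $m$ agents of $\pi$. By Lemma 2,

$$
\mathbb E|C|\le\sum_{k=1}^m\frac{m-k}k=m(H_m-1).
$$

The quantity $d_i^m(U_i(o))$ is the probability that the run of the first $m-1$ agents of $\pi_{-i}$ closes $U_i(o)$. On this event, $o\in C$. If $i$ is among the first $m$ agents of $\pi$, this follows from Lemma 1. If he is not, the two runs share their first $m-1$ steps. Hence

$$
\sum_{i,o}y_{io}\,d_i^m(U_i(o))\le\sum_o\Pr[o\in C]\sum_iy_{io}\le\mathbb E|C|. \qquad ∎
$$

### A.5 Proof of Theorem 2

The mechanism is an average of strategy-proof and envy-free mechanisms. Fix $i$ and a nonempty top set $U$ of $L_i$, and write $d_h=d_i^{m_h}(U)$. We claim that

$$
\frac1{\bar x_i(U)}\le(\ell+1)\Big(2+8n\sum_{h=1}^{\ell}\frac{d_h}{m_h}\Big). \tag{4}
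$$

An agent who is drawn alone receives his first choice, so $d_0=0$. Let $h$ be the largest index with $d_h\le1/2$. Then $x_i^{m_h}(U)\ge m_h/(2n)$, so

$$
\frac1{\bar x_i(U)}\le(\ell+1)\frac{2n}{m_h}.
$$

If $h=\ell$, then $m_h=n$ and (4) holds. Otherwise $d_{h+1}>1/2$ and $m_{h+1}\le2m_h$. In that case $2n/m_h\le8n\,d_{h+1}/m_{h+1}$, and (4) holds again.

Every object in $U_i(o)$ is worth at least $v_{io}$ to agent $i$. Thus $v_i(\bar x)\ge v_{io}\,\bar x_i(U_i(o))$ for all $o\in L_i$, and in particular $v_i(\bar x)>0$. Using (4), Proposition 2 and $|y|\le n$,

$$
\sum_i\frac{v_i(y)}{v_i(\bar x)}\le\sum_{i,o}\frac{y_{io}}{\bar x_i(U_i(o))}\le(\ell+1)\big(2n+8n\ell(H_n-1)\big)\le n\gamma_n .
$$

The smallest of these $n$ ratios and their geometric mean are both at most their arithmetic mean. This gives the two consequences. ∎

### A.6 Proof of Proposition 3

Let all agents have the same list of $n$ objects. By (EF), they all receive the same lottery, so each receives each object with probability at most $1/n$.

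Put $r=\lfloor\frac12\log_2n\rfloor$. Split the agents into $r$ groups of nearly equal size, each with between $n/(2r)$ and $2n/r$ members. Members of group $g\in\{1,\dots,r\}$ value the first $2^g-1$ objects at $1$ and the rest at $0$. Their utility under the mechanism is less than $2^g/n$.

Now divide the objects ranked $2^{g-1},\dots,2^g-1$ equally within group $g$. This is feasible because $2^{g-1}\le\sqrt n/2\le n/(2r)$. Each member obtains utility at least $2^{g-1}r/(2n)=(r/4)\,2^g/n$. ∎

### A.7 Proof of Corollary 1

Write $V(z)=\sum_iv_i(z)$, and note that $V(x^1)=1$. Let $y$ be any random assignment. For each $o\in L_i$ we have $v_i(x^m)\ge v_{io}\,x_i^m(U_i(o))$. Since $\sum_oy_{io}\le1$ and $v_{io}\le1$, Proposition 2 gives

$$
V(x^m)\ge\frac mn\sum_{i,o}y_{io}v_{io}\big(1-d_i^m(U_i(o))\big)\ge\frac mn\big(V(y)-mH_n\big).
$$

Because $\sqrt{n/H_n}\le m\le2\sqrt{n/H_n}$, it follows that

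$$
V(y)\le\frac nmV(x^m)+mH_nV(x^1)\le4\sqrt{nH_n}\;V\Big(\frac{x^1+x^m}2\Big). \qquad ∎
$$
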